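# The first hitting times of Bessel processes: optimal bounds and estimates uniform in the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time at which a Bessel process first reaches a level below its starting point. For every real index, its distribution function is the integral of an explicit positive kernel multiplied by a probability, and this probability is monotone in time and in the absolute value of the index. We obtain bounds for the density with optimal constants, two-sided estimates whose constants are absolute, and asymptotic formulae that are uniform in the index.

## 1. Introduction.

Let $\tau$ be the first hitting time of $b>0$ for the Bessel process with index $\nu$ started at $a>b$. Its Laplace transform is a quotient of Macdonald functions. Hamana and Matsumoto [10, Theorem 2.2] inverted this transform in terms of the zeros of $K_\nu$, and Byczkowski and Ryznar [5] gave a related formula for the density. There is also a single integral involving $J_\nu$ and $Y_\nu$; see [6, (1.4)]. The formula of [10] has four cases, the number of its terms grows with $|\nu|$, and these terms largely cancel. The integral in [6] is oscillatory.

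Much work has gone into finding the size of the distribution. Byczkowski, Małecki and Ryznar [4] estimated the density from both sides for all $a,b,t$, with unspecified constants depending on $\nu$. For fixed $\nu$, Uchiyama [16] found its asymptotic form as $t\to\infty$, uniformly in $a$. The tail asymptotics of [10] were refined in [9, 11, 12]. Recently Chiba [6] expanded the tail to every order for fixed $a$ and $b$, including the regime in which $\nu\to0$ and $\nu\log t$ stays in a compact subset of $(0,\infty)$.

Our aim is a formula without cancellation which determines the size of the density for all $\nu,a,b,t$ at once. We show that the density is an explicit kernel times the probability that a certain diffusion stays above a line. This probability is not in closed form, but we evaluate it in three ways.

- It moves monotonically from $1-b/a$ to $1-(b/a)^{2|\nu|}$ as $t$ increases. For $\nu\ne0$ this gives an estimate of the kind in [4] with best possible constants.
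- It is comparable to an elementary function, with constants that depend on no parameter. For Brownian motion hitting a ball, this is a dimension-free estimate.
- It has an explicit asymptotic form whenever one of $|\nu|$, $|\log(t/b^2)|$ and $a/b$ tends to infinity.

The kernel is not new. It appears in Uchiyama's asymptotic formula. For $\nu\ge0$ it is also the density, at time $t$, of the first passage to the line $s\mapsto bs/t$, found by Pitman and Yor [13] through time inversion; see also [1]. Time inversion is our main tool as well.

The results are stated in Section 2. The formula and the monotonicity are proved in Section 3. Sections 4 and 5 treat large and small indices, and Section 6 gives an application to the tail probability.

## 2. The first hitting time and the main results.

The Bessel process with index $\nu\in\mathbb R$ has generator $\frac12\frac{d^2}{dv^2}+\frac{2\nu+1}{2v}\frac d{dv}$. Throughout, $0<b<a$, and $f$ is the density of $\tau$ on $(0,\infty)$. We write
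$$
\mu=|\nu|,\quad \gamma=\mu^2-\tfrac14,\quad r=\frac ba,\quad \delta=1-r,\quad z=\frac{ab}t,\quad w=\frac{b^2}t,\quad y=z-w,\quad x=\frac{a-b}{\sqrt t}.
$$
Thus $w=rz$ and $y=\delta z=x\sqrt w$.

The notations $F\lesssim G$ and $F\asymp G$ involve absolute constants unless we say otherwise, and $F\sim G$ means $F/G\to1$. Uniform limits are proved along arbitrary sequences of parameters, and we pass to subsequences freely. Expressions that are singular at $\mu=0$ are defined there by continuity. Standard facts on Bessel functions and on stochastic calculus are taken from [18] and [14].

We use two known results on $\tau$. The first is the Laplace transform [10, (2.5)]:
$$
E[e^{-\lambda\tau}]=r^\nu\frac{K_\mu(a\sqrt{2\lambda})}{K_\mu(b\sqrt{2\lambda})},\qquad\lambda>0. \tag{2.1}
$$
The second is Uchiyama's theorem [16], restated in [17, Theorem A]. For each fixed $\nu>0$, as $t/b^2\to\infty$,
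$$
f(t)\sim r^\nu(1-r^{2\nu})\frac{e^{-a^2/2t}}{2tK_\nu(ab/t)}\qquad\text{uniformly in }a>b. \tag{2.2}
$$

For $\mu\ge0$ and $z>0$, let
$$
\psi(v)=\sqrt{z(z+v)}\,\{K_\mu(z)I_\mu(z+v)-I_\mu(z)K_\mu(z+v)\},\qquad v\ge0.
$$
This function is positive for $v>0$ and satisfies
$$
\psi''=\Big(1+\frac\gamma{(z+v)^2}\Big)\psi,\qquad\psi(0)=0,\quad\psi'(0)=1. \tag{2.3}
$$
Let $R$ be the diffusion started at $0$ with generator $\frac12\frac{d^2}{dv^2}+\frac{\psi'}\psi\frac d{dv}$, and put
$$
g=g_\mu(r,z)=P(R_u>ru\ \text{ for all }u>0).
$$

**Theorem 2.1.** *For all $\nu\in\mathbb R$, $0<b<a$ and $t>0$,*
$$
P(\tau\le t)=\Big(\frac ba\Big)^\nu\int_0^t\frac{e^{-(a^2+b^2)/2s}}{2sK_\nu(ab/s)}\;g_{|\nu|}\Big(\frac ba,\frac{ab}s\Big)\,ds .
$$

**Theorem 2.2.** *The function $g_\mu(r,z)$ is nondecreasing in $\mu$. In $z$ it is nonincreasing if $\mu\ge1/2$ and nondecreasing if $\mu\le1/2$. It tends to $1-r$ as $z\to\infty$ and to $1-r^{2\mu}$ as $z\to0$. Hence, for $|\nu|\ge1/2$ and all $t>0$,*
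$$
1-\frac ba\ \le\ 2t\Big(\frac ab\Big)^\nu K_\nu\Big(\frac{ab}t\Big)e^{(a^2+b^2)/2t}f(t)\ \le\ 1-\Big(\frac ba\Big)^{2|\nu|},
$$
*and the reverse inequalities hold for $|\nu|\le1/2$. Both bounds are best possible for every $\nu,a,b$.*

The ratio of these bounds is not controlled as $\mu\to\infty$ or $\mu\to0$. The next theorem removes this loss.

**Theorem 2.3.** *The following estimates hold for all $0<b<a$ and $t>0$, with absolute constants.*

(1) *If $\mu\ge1/2$,*
$$
g\asymp\delta+\Big(\frac\mu{\mu+z}\Big)^2\min\Big\{1,\frac{\delta\mu^2}{\mu+z}\Big\}.
$$

(2) *If $0\le\mu\le1/2$,*
$$
g\asymp\frac{1-r^{2\mu}}{1-\{b/(e\max(a,\sqrt t))\}^{2\mu}} .
$$

By Theorem 2.1, this also determines $P(\tau\in\Gamma)$ up to an absolute factor for every Borel set $\Gamma\subset(0,\infty)$.

For the asymptotic formulae, let $\rho^x$ be the three-dimensional Bessel bridge from $x$ to $0$ on $[0,1]$. Set
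$$
N(v)=\sqrt{\mu^2+v^2}-v,\qquad\kappa=\frac{N(z)}{\sqrt w},\qquad
\mathcal A(\kappa,x)=xe^{-\kappa x-\kappa^2/6}\,E\Big[\exp\Big(2\kappa\int_0^1\rho^x_s\,ds\Big)\Big].
$$

**Theorem 2.4.** (1) *As $t/b^2\to\infty$, uniformly in $\mu\ge0$ and $a>b$,*
$$
g\sim1-\frac{\sinh^2(\mu\log_+(\sqrt t/a))}{\sinh^2(\mu\log(\sqrt t/b))}.
$$

(2) *As $\mu\to\infty$, uniformly in $0<b<a$ and $t>0$,*
$$
g\sim\sqrt{\frac w{\mu^2+z^2}}\;\mathcal A(\kappa,x).
$$
*Moreover $x\le\mathcal A(\kappa,x)\le x+\kappa$, and $\mathcal A(\kappa,x)\sim x+\kappa(1-e^{-2\kappa x})$ as $\kappa\to\infty$, uniformly in $x>0$.*

(3) *As $z\to\infty$ with $\mu$ bounded, $g\sim1-r$ uniformly in $r$.*

**Remark 2.5.** Every sequence along which $(\mu,\log(t/b^2),a/b)$ is unbounded has a subsequence covered by one of these cases. For fixed $\mu$, part (1) is Uchiyama's theorem, and part (3) is also known ([4], [17, Theorem B]). The new content is the uniformity in (1) and part (2). The function $\mathcal A$ belongs to the first passage problem for Brownian motion with parabolic drift, which Groeneboom [8] solved by Airy functions. For $a/b$ bounded, $\kappa$ is of order one when $t$ is of order $b^2\mu^{-4/3}$. We do not optimize the constants in Theorem 2.3, and we give no rates in Theorem 2.4.

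## 3. The distribution function and its monotonicity.

Under $P_v$, let $\xi$ be a three-dimensional Bessel process started at $v$. Put
$$
A=E\Big[\exp\Big(-\frac\gamma{2w}\int_0^1\frac{ds}{(1+\rho^x_s/\sqrt w)^2}\Big)\Big]. \tag{3.1}
$$
The first assertion of the following lemma is the usual Feynman–Kac formula; compare [17, Lemma 3.1].

**Lemma 3.1.** *We have*
$$
f(t)=r^\nu\frac{e^{-(a^2+b^2)/2t}}{2tK_{1/2}(z)}\,\delta A, \tag{3.2}
$$
*and*
$$
A=E_\delta\Big[\exp\Big(-\frac\gamma2\int_0^\infty\frac{du}{(r+zu+\xi_u)^2}\Big)\Big]
=E_y\Big[\exp\Big(-\frac\gamma2\int_0^\infty\frac{du}{(w+u+\xi_u)^2}\Big)\Big]. \tag{3.3}
$$

*Proof.* Let $B$ be a Brownian motion started at $a$, and let $\sigma$ be its hitting time of $b$. The function $U(v)=\sqrt v\,K_\mu(v\sqrt{2\lambda})$ is bounded on $[b,\infty)$ and solves $\frac12U''=(\lambda+\gamma/2v^2)U$. For $\lambda>1/8b^2$, optional stopping gives
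$$
E\Big[\exp\Big(-\lambda\sigma-\frac\gamma2\int_0^\sigma B_s^{-2}ds\Big)\Big]=\frac{U(a)}{U(b)}.
$$
Given $\sigma=t$, the process $B-b$ is a three-dimensional Bessel bridge from $a-b$ to $0$ of length $t$. Comparison with (2.1) and scaling give
$$
f(t)=r^{\nu+1/2}\frac{a-b}{\sqrt{2\pi t^3}}\,e^{-(a-b)^2/2t}A.
$$
This is (3.2), since $K_{1/2}(z)=\sqrt{\pi/2z}\,e^{-z}$.

Realize the bridge as $(1-s/t)\xi_u$, where $u=st/(t-s)$ and $\xi_0=a-b$. Then $\int_0^\sigma B_s^{-2}ds$ becomes $\int_0^\infty(b+bu/t+\xi_u)^{-2}du$. Brownian scaling with the spatial factors $1/a$ and $b/t$ gives the two forms in (3.3). ∎

*Proof of Theorem 2.1.* Under $P_1$, the event $\{\xi_u>r\text{ for all }u\}$ has probability $\delta$. Conditionally on it, $\xi-r$ has law $P_\delta$. Hence
$$
\delta A=E_1\Big[\exp\Big(-\frac\gamma2\int_0^\infty\frac{du}{(zu+\xi_u)^2}\Big);\ \xi_u>r\text{ for all }u\Big].
$$
By time inversion, $Y_u=u\xi_{1/u}$ is the norm of a three-dimensional Brownian motion with unit drift started at the origin. By Rogers and Pitman [15], it is the diffusion with generator $\frac12\frac{d^2}{dv^2}+\coth v\frac d{dv}$. With $V_u=\int_0^u(z+Y_s)^{-2}ds$, we obtain
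$$
\delta A=E[e^{-\gamma V_\infty/2};\ Y_u>ru\text{ for all }u>0]. \tag{3.4}
$$

The function $\chi(v)=\psi(v)/\sinh v$ is smooth and positive on $[0,\infty)$. It has $\chi(0)=1$ and $\chi(\infty)=K_\mu(z)/K_{1/2}(z)$, so it is bounded above and away from zero. By (2.3),
$$
\tfrac12\chi''+\coth v\cdot\chi'=\frac{\gamma}{2(z+v)^2}\,\chi .
$$
Therefore $\mathcal E_u=\chi(Y_u)e^{-\gamma V_u/2}$ is a martingale, being a local martingale that is bounded on bounded time intervals.

This martingale is uniformly integrable. For $\gamma\ge0$ it is bounded. For $\gamma<0$, monotone convergence gives $E[e^{-\gamma V_\infty/2}]\le1/\inf\chi$, and a multiple of $e^{-\gamma V_\infty/2}$ dominates $\mathcal E$.

By Girsanov's theorem, under the measure with density $\mathcal E_\infty=\chi(\infty)e^{-\gamma V_\infty/2}$ the drift of $Y$ is $\coth+\chi'/\chi=\psi'/\psi$. Thus $Y$ becomes $R$, and (3.4) reads
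$$
g=\delta A\,\frac{K_\mu(z)}{K_{1/2}(z)}. \tag{3.5}
$$
Together with (3.2), this proves the theorem. ∎

*Proof of Theorem 2.2 and of Theorem 2.4 (3).* Let $\psi_1,\psi_2$ correspond to two pairs $(\mu,z)$ whose coefficients in (2.3) satisfy $Q_1\ge Q_2$ on $[0,\infty)$. Since
$$
(\psi_1'\psi_2-\psi_1\psi_2')'=(Q_1-Q_2)\psi_1\psi_2\ge0,
$$
we have $\psi_1'/\psi_1\ge\psi_2'/\psi_2$.

Each drift is the sum of the decreasing function $1/v$ and a Lipschitz function on $[0,\infty)$. Pathwise uniqueness therefore holds, and we can drive $R^1$ and $R^2$ by the same Brownian motion. On $\{R^2>R^1\}$ we have $(R^2-R^1)'\le C(R^2-R^1)$, where $C$ is a Lipschitz constant. Gronwall's lemma gives $R^2\le R^1$.

The coefficient $1+\gamma/(z+v)^2$ increases with $\mu$. It decreases in $z$ if $\gamma\ge0$ and increases in $z$ if $\gamma\le0$. This proves the monotonicity statements.

By (3.5), $g_{1/2}=\delta$. Also $A\le1$ for $\gamma\ge0$ and $A\ge1$ for $\gamma\le0$. Hence $g/\delta$ always lies between $1$ and $K_\mu(z)/K_{1/2}(z)$. This gives the limit as $z\to\infty$, and Theorem 2.4 (3).

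The limit as $z\to0$ is (2.2) when $\mu>0$. For $\mu=0$ it follows from $0\le g_0\le g_\mu$ on letting $\mu\downarrow0$. ∎

We record one identity for later use. Let
$$
\Lambda(v)=-\frac{vK_\mu'(v)}{K_\mu(v)},\qquad J(v)=\int_v^\infty uK_\mu(u)^2du.
$$
By Bessel's equation, $(vK_\mu')^2-(v^2+\mu^2)K_\mu^2$ has derivative $-2vK_\mu^2$, and
$$
v\Lambda'(v)=\Lambda(v)^2-v^2-\mu^2=\frac{2J(v)}{K_\mu(v)^2}. \tag{3.6}
$$

## 4. The case of large indices.

In this section we prove Theorem 2.3 (1) and Theorem 2.4 (2). If $1/2\le\mu\le1$, both sides of Theorem 2.3 (1) are comparable to $\delta$ by Theorem 2.2. So we assume $\mu\ge1$.

Put
$$
M(v)=\frac{vI_\mu'(v)}{I_\mu(v)}-v+\frac12,\qquad m(v)=\frac{M(v)}v,\qquad n(v)=\frac{N(v)}v,\qquad c_\pm=\Big(1\pm\frac1{2\mu}\Big)^2 .
$$
The functions $N$ and $n$ decrease, $vN(v)$ increases, and
$$
\frac{\mu^2}{\mu+2v}\le N(v)\le\frac{\mu^2}{\max(\mu+v,2v)}.
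$$
In particular, $N(cv)\ge N(v)/c$ and $n(cv)\ge n(v)/c^2$ for $c\ge1$.

Amos [2] proved that $vI_{\mu-1}(v)/I_\mu(v)-\mu+\frac12$, which equals $M(v)+v$, lies between $\sqrt{v^2+(\mu-\frac12)^2}$ and $\sqrt{v^2+(\mu+\frac12)^2}$. It follows that
$$
c_-N\le M\le c_+N. \tag{4.1}
$$

Next let $\Delta=\Lambda-\sqrt{\mu^2+v^2}$. By (3.6), $\Delta\ge0$ and $\Delta'\ge2\Delta-1$. Since $\Delta\to1/2$ at infinity, we must have $\Delta\le1/2$. The Wronskian gives $1/(I_\mu K_\mu)=vI_\mu'/I_\mu+\Lambda$, so these bounds yield
$$
\Big|\frac1{2I_\mu(z)K_\mu(z)}-\sqrt{\mu^2+z^2}\Big|\le\frac12. \tag{4.2}
$$
It therefore suffices to study
$$
h(w,z)=\frac{g_\mu(w/z,z)}{2I_\mu(z)K_\mu(z)},\qquad0<w<z.
$$
We set $h(w,w)=0$.

The function $\varphi(v)=\sqrt{2\pi v}\,e^{-v}I_\mu(v)$ satisfies $\varphi'/\varphi=m$, $\varphi(\infty)=1$ and $\varphi''+2\varphi'=\gamma\varphi/v^2$. Hence
$$
m'+2m+m^2=\frac\gamma{v^2},\qquad \tfrac12M''+(1+m)M'=-m. \tag{4.3}
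$$
The second equation follows by multiplying the first by $v^2$ and differentiating. By (3.5),
$$
h(w,z)=yA/\varphi(z). \tag{4.4}
$$

Let $Z$ be the diffusion with generator $\frac12\frac{d^2}{dv^2}+(1+m)\frac d{dv}$ started at $z$. Put $D_u=Z_u-w-u$, and let $T$ be the first zero of $D$. Then $D$ is a Brownian motion started at $y$ with the positive drift $m(Z_u)$, and $Z_u\ge w+u$ for $u\le T$.

The second formula below is a probabilistic form of a Volterra equation of the type studied in [3].

**Lemma 4.1.** *We have*
$$
h(w,z)=y+E\int_0^Tm(Z_u)\,du=y+M(z)-E[M(Z_T);T<\infty].
$$
*In particular,*
$$
y\le h\le y+c_+N(z), \tag{4.5}
$$
*and $h(w,z)=E[h(w+\sigma,Z_\sigma)]$ for every bounded stopping time $\sigma\le T$.*

*Proof.* Let $B$ be a Brownian motion started at $y$. The process $\xi$ is the Doob transform, by the function $v$, of $B$ killed at $0$. So (3.3) gives
$$
yA=\lim_{s\to\infty}E\Big[B_s\exp\Big(-\frac\gamma2\int_0^s\frac{du}{(w+u+B_u)^2}\Big);\ \min_{[0,s]}B>0\Big].
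$$
Multiply the exponential factor by $\varphi(w+s+B_s)/\varphi(z)$ and stop at the first zero of $B$. This gives a bounded martingale, and the associated change of measure turns $w+u+B_u$ into $Z_u$. By (4.4),
$$
h=\lim_{s\to\infty}E[D_s/\varphi(Z_s);\,T>s].
$$
On $\{T>s\}$ we have $Z_s>s$, so $\varphi(Z_s)\to1$ uniformly. Also $E[D_s;T>s]=y+E\int_0^{s\wedge T}m(Z_u)du$. This proves the first formula.

The second follows from (4.3) and Itô's formula, because $M$ is bounded and vanishes at infinity. The last assertion follows from the first formula and the strong Markov property. ∎

**Lemma 4.2.** (1) *Let $m_1=c_+n(w)$, $\kappa_1=m_1\sqrt w$ and $0<\eta\le1$. Then*
$$
h\le y+(1+\eta)\,m_1w\,(1-e^{-2m_1y})+3\eta^{-1/2}\kappa_1y .
$$

(2) *For $H>y$ and $s>0$, let $\sigma=T\wedge s\wedge\inf\{u:D_u=H\}$ and $m_0=c_-n(w+s+H)$. Then*
$$
P(\sigma<T)\ge1-e^{-2m_0y},\qquad m_0E[\sigma]\le E[D_\sigma]\le\min\{h,\ HP(\sigma<T)\}.
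$$

*Proof.* (1) Before $T$, the drift of $D$ is at most $m_1$. A Brownian motion from $y$ with drift $m_1$ avoids $0$ with probability $1-e^{-2m_1y}$, and its hitting density is at most $y(2\pi u^3)^{-1/2}$. Hence
$$
P(T>u)\le1-e^{-2m_1y}+y/\sqrt u.
$$
By Lemma 4.1 and the Markov property at time $s$,
$$
h\le y+m_1\int_0^sP(T>u)\,du+m_1w\,P(T>s).
$$
Take $s=\eta w$.

(2) Before $\sigma$, the drift is at least $m_0$. So $e^{-2m_0D}$ stopped at $\sigma$ is a supermartingale, which gives the first inequality. The others follow from $E[D_\sigma]=y+E\int_0^\sigma m(Z_u)du$. ∎

From now on, $N$ and $n$ without an argument mean $N(z)$ and $n(z)$. Note that $ny=\delta N=r\kappa x$.

*Proof of Theorem 2.3 (1).* If $r\le1/2$, both sides are comparable to $1$. Let $r\ge1/2$. We have $g\asymp h/(\mu+z)$ and $N\asymp\mu^2/(\mu+z)$.

Lemma 4.2 (1) with $\eta=1$ gives
$$
h\le y(1+3\kappa_1+4\kappa_1^2)\lesssim y+\delta N^2.
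$$
With (4.5), this yields $h\lesssim y+N\min(1,\delta N)$, which proves the upper bound.

For the lower bound we already know that $g\ge\delta$. Suppose $z\ge\mu$, and use Lemma 4.2 (2) with $H=s=z$. Then $n/36\le m_0\le1$, and
$$
h\ge zP(D_\sigma=z),\qquad h\ge m_0zP(\sigma=z).
$$
One of these two events occurs on $\{\sigma<T\}$. Hence
$$
2h\ge m_0z(1-e^{-2m_0y})\gtrsim N\min(1,\delta N),
$$
as required. For $z\le\mu$, we have $g_\mu(r,z)\ge g_\mu(r,\mu)$, and the asserted expression is comparable to its value at $z=\mu$. ∎

For Theorem 2.4 (2) we need two more lemmas.

**Lemma 4.3.** *If $\mu\to\infty$ while $\kappa$ and $x$ remain bounded, then $h\sim\sqrt w\,\mathcal A(\kappa,x)$.*

*Proof.* If $w$ were bounded, then $z=w+x\sqrt w$ would be bounded and $\kappa\to\infty$. So $w\to\infty$ and $z\sim w$. From $\mu^2/(\mu+2z)\le N=O(\sqrt z)$ we get $\mu/z\to0$.

By (4.1), $m(v)\sim\mu^2/2v^2$ uniformly in $v\ge z$. Also $\gamma/2w^{3/2}\sim\kappa$ and $\gamma/w^2\to0$. Integrating the first equation in (4.3), we obtain
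$$
-\log\varphi(z)=\frac\gamma{2z}+\frac{m(z)}2-\frac12\int_z^\infty m(v)^2dv
=\frac\gamma{2w}-\kappa x-\frac{\kappa^2}6+o(1).
$$

In (3.1), use $1-2v\le(1+v)^{-2}\le1-2v+3v^2$ for $v\ge0$. Realize $\rho^x_s$ as $|(1-s)x\mathbf e+\beta_s|$, where $\mathbf e$ is a unit vector and $\beta$ is a three-dimensional Brownian bridge. Dominated convergence, along subsequences on which $\kappa$ and $x$ converge, gives
$$
A\sim e^{-\gamma/2w}E\Big[\exp\Big(2\kappa\int_0^1\rho_s^x\,ds\Big)\Big].
$$
The lemma now follows from (4.4). ∎

**Lemma 4.4.** *If $\mu\to\infty$ and $\kappa\to\infty$, then*
$$
h\sim y+N(1-e^{-2\kappa x}). \tag{4.6}
$$
*If $\mu\to\infty$, $z/\mu\to0$ and $r$ is bounded away from $0$, then $g\sim1-r^{2\mu}$.*

*Proof.* We first prove (4.6) when $r\ge\varepsilon$ and $z\ge\varepsilon\mu$ for a fixed $\varepsilon>0$. In (a) and (b), constants may depend on $\varepsilon$. Under these assumptions $w\to\infty$, $N\to\infty$ and $n^2w\asymp\kappa^2$.

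(a) Suppose $ny\to\infty$. Fix $\omega\ge1$ and take $H=s=\omega z$ in Lemma 4.2 (2), so that $m_0\ge n/36\omega^2$. If $T\le s$, then either $\sigma=T$, or $D$ falls from $H$ to $0$ within time $s$. The drift of $D$ is positive, so
$$
P(T\le s)\le e^{-2m_0y}+e^{-H^2/2s}\to0 .
$$
Consequently
$$
E[M(Z_T);T<\infty]\le c_+N(w)P(T\le s)+c_+N(\omega z)\le\{o(1)+C/\omega\}N .
$$
Since $\omega$ is arbitrary, Lemma 4.1 gives $h=y+(1+o(1))N$. This is (4.6).

(b) Suppose $ny$ is bounded. Then $\delta=ny/N\to0$, so $m_1\sim n$ and $\kappa x\sim ny$. Moreover $N(1-e^{-2ny})\asymp\kappa^2y$. Lemma 4.2 (1) with $\eta=1/\kappa$ gives
$$
h\le(1+o(1))N(1-e^{-2ny}).
$$

For the opposite bound, take $H=\sqrt\kappa/n$ and $s=w/\kappa$ in Lemma 4.2 (2). Both are $o(w)$, so $m_0\sim n$. Furthermore
$$
P(\sigma=s)\le\frac H{m_0s}P(\sigma<T)=O(\kappa^{-1/2})P(\sigma<T).
$$
Hence $P(D_\sigma=H)\ge(1-o(1))(1-e^{-2ny})$. On this event, the point $(w',z')=(w+\sigma,Z_\sigma)$ satisfies, uniformly,
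$$
w'\sim w,\qquad z'\sim z,\qquad n(z')(z'-w')\sim\sqrt\kappa\to\infty.
$$
By (a), $h(w',z')\ge(1-o(1))N$ uniformly. The last assertion of Lemma 4.1 now gives the lower bound in (4.6).

It remains to remove the restrictions on $r$ and $z$. By (4.2), (4.6) is equivalent to $g\sim G$, where
$$
G=\frac{y+N(1-e^{-2N\delta/r})}{\sqrt{\mu^2+z^2}}.
$$

(c) Suppose $r\to0$. Then $g\to1$, because $\delta\le g\le1$. Also $G\to1$, because $y+N=\sqrt{\mu^2+z^2}-rz$ and $Ne^{-2N\delta/r}\le r/\delta$.

(d) Suppose $r\ge\varepsilon$ and $z/\mu\to0$. Then $N\sim\mu$ and $G\sim1-r^{2\mu}$, while $g\le1-r^{2\mu}$. Fix $\eta>0$ and put $c=\sqrt{1+\eta^2}-\eta$. Eventually $g\ge g_\mu(r,\eta\mu)$, and (a) and (b) apply to the right-hand side. Since $\delta/r\ge\log(1/r)$, we get
$$
g\ge(1-o(1))\frac{c\,(1-r^{2c\mu})}{\sqrt{1+\eta^2}}\ge(1-o(1))\frac{c^2\,(1-r^{2\mu})}{\sqrt{1+\eta^2}} .
$$
Letting $\eta\downarrow0$ gives $g\sim1-r^{2\mu}\sim G$. This completes the proof of both assertions. ∎

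*Proof of Theorem 2.4 (2).* Fix $\kappa,x>0$. For each $\mu$, the equation $N(w+x\sqrt w)=\kappa\sqrt w$ has exactly one solution $w>0$. With this choice, Lemma 4.3 gives
$$
\mathcal A(\kappa,x)=\lim_{\mu\to\infty}h/\sqrt w.
$$
By (4.5), $x\le\mathcal A\le x+\kappa$.

Given $\kappa_j\to\infty$ and arbitrary $x_j$, choose $\mu_j\to\infty$ so fast that the corresponding values of $h/\sqrt w$ are asymptotic to $\mathcal A(\kappa_j,x_j)$. Lemma 4.4 then gives $\mathcal A(\kappa_j,x_j)\sim x_j+\kappa_j(1-e^{-2\kappa_jx_j})$.

Now let $\mu\to\infty$ along any sequence of parameters. By (4.2), we have to show that $h\sim\sqrt w\,\mathcal A(\kappa,x)$. If $\kappa\to\infty$, this follows from Lemma 4.4 and the preceding paragraph. If $\kappa$ and $x$ are bounded, it is Lemma 4.3. If $\kappa$ is bounded and $x\to\infty$, both sides are asymptotic to $y$. ∎

## 5. The case of small indices.

Here we prove Theorem 2.3 (2) and Theorem 2.4 (1). The monotonicity of $g$ allows a Tauberian argument that is uniform in the parameters. Put
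$$
S(\theta)=\frac{\sinh\mu\theta}\mu,\qquad\ell(\theta)=e^{-\mu\theta}S(\theta)=\frac{1-e^{-2\mu\theta}}{2\mu},\qquad\alpha=\log\frac ab,\qquad L=\log\frac{\sqrt t}b .
$$

**Lemma 5.1.** *For $0\le\mu\le1/2$ and $0<p<q\le1$,*
$$
K_\mu(p)\asymp S\Big(1+\log\frac1p\Big),\qquad K_\mu(p)K_\mu(q)\int_p^q\frac{dv}{vK_\mu(v)^2}\asymp S\Big(\log\frac qp\Big).
$$
*As $\mu\to0$ and $q\to0$, both relations hold with $\sim$, and the term $1$ may be omitted.*

*Proof.* By the Wronskian, the two left-hand sides equal
$$
I_\mu(p)\int_p^\infty\frac{dv}{vI_\mu(v)^2}\qquad\text{and}\qquad I_\mu(p)I_\mu(q)\int_p^q\frac{dv}{vI_\mu(v)^2}.
$$
For $v\le1$ we have $I_\mu(v)=(v/2)^\mu(1+O(v^2))/\Gamma(1+\mu)$, with a nonnegative error term. This gives both claims about the second expression.

The integral over $[1,\infty)$ equals $K_\mu(1)/I_\mu(1)\asymp1$. Hence
$$
K_\mu(p)\asymp S(\log(1/p))+p^\mu\asymp S(1+\log(1/p)),
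$$
and also
$$
K_\mu(p)=2^\mu\Gamma(1+\mu)(1+O(p^2))\{S(\log(1/p))+O(1)\}.
$$
Finally, $S(\theta)\ge\theta$ and $S'(\theta)/S(\theta)\le\mu+1/\theta$. These give the asymptotic claims about $K_\mu(p)$. ∎

Let $\mu\le1/2$. Write
$$
g(s)=g_\mu(r,ab/s),\qquad k(s)=\frac{e^{-(a^2+b^2)/2s}}{2K_\mu(ab/s)}.
$$
By Theorem 2.2, $g(s)$ is nonincreasing. Differentiate (2.1) at $\lambda=1/2t$, and use Theorem 2.1 and (3.6). With $p=b/\sqrt t$ and $q=a/\sqrt t$, the result is
$$
\Phi(t):=\frac1t\int_0^\infty e^{-s/2t}g(s)k(s)\,ds=\frac{K_\mu(q)}{K_\mu(p)}\int_p^q\frac{2J(v)}{vK_\mu(v)^2}\,dv .
$$
Since $K_0\le K_\mu\le K_{1/2}$, we have $J\asymp1$ on $(0,1]$, and $J(v)\to\int_0^\infty uK_0(u)^2du=1/2$ as $\mu,v\to0$. Lemma 5.1 therefore gives
$$
\Phi(t)\asymp\frac{S(\alpha)}{S(1+L)^2}\quad(t\ge a^2),\qquad\qquad\Phi(t)\sim\frac{S(\alpha)}{S(L)^2}\quad(\mu\to0,\ t/a^2\to\infty). \tag{5.1}
$$

We shall also use the classical formula
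$$
v^\mu e^vK_\mu(v)=\frac{\sqrt\pi}{2^\mu\Gamma(\mu+\frac12)}\int_0^\infty e^{-u}\{u(u+2v)\}^{\mu-1/2}du,\qquad\mu\ge0. \tag{5.2}
$$
For $\mu\le1/2$ it shows that $e^vK_\mu(v)$ decreases and that $\sqrt v\,e^vK_\mu(v)$ is nondecreasing. Hence, for $t\ge a^2$,
$$
k(s)\le2k(t)\max\{1,\sqrt{t/s}\}\quad(s>0),\qquad k(s)\ge k(t)/2\quad(t/2\le s\le t). \tag{5.3}
$$

*Proof of Theorem 2.3 (2).* The expression in the theorem is $G(t)=\ell(\alpha)/\ell(1+\max(\alpha,L))$. Since $\ell$ is increasing and concave with $\ell(0)=0$,
$$
G(s)\le G(t)\{1+\log(t/s)\}\qquad(s\le t). \tag{5.4}
$$
For $t\ge a^2$ we have $\alpha\le L$ and $\log(1/z)=2L-\alpha\in[L,2L]$. By (5.1) and Lemma 5.1,
$$
\frac{\Phi(t)}{k(t)}\asymp\frac{S(\alpha)S(1+2L-\alpha)}{S(1+L)^2}\asymp\frac{\ell(\alpha)\,\ell(1+2L-\alpha)}{\ell(1+L)^2}\asymp G(t).
$$

Restricting the integral defining $\Phi$ to $[t/2,t]$ gives $g(t)\lesssim G(t)$ for $t\ge a^2$. For $t\le a^2$ we have $g\le\delta\asymp G$. This proves the upper bound.

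Next split the integral at $\varepsilon t$, where $0<\varepsilon<1$. By the upper bound, (5.3) and (5.4), for $t\ge a^2$,
$$
G(t)\lesssim G(t)\int_0^\varepsilon\frac{1+\log(1/\theta)}{\sqrt\theta}\,d\theta+g(\varepsilon t).
$$
For a sufficiently small absolute $\varepsilon$, it follows that $g(\varepsilon t)\gtrsim G(t)$. For arbitrary $t$, put $t'=\max(a^2,t/\varepsilon)$. Then
$$
g(t)\ge g(\varepsilon t')\gtrsim G(t')\gtrsim G(t).\qquad∎
$$

*Proof of Theorem 2.4 (1).* Denote the expression in the theorem by $G_1$. It equals $1$ for $t\le a^2$, and for $t>a^2$,
$$
G_1=1-\frac{S(L-\alpha)^2}{S(L)^2}=\frac{S(\alpha)S(2L-\alpha)}{S(L)^2}=\frac{(1-r^{2\mu})(1-z^{2\mu})}{(1-w^\mu)^2}. \tag{5.5}
$$
Let $w\to0$. If $\mu$ is bounded away from $0$, then $G_1\sim1-r^{2\mu}$, since $z\le\sqrt w$ when $t>a^2$ and $r\le\sqrt w$ otherwise. We distinguish four cases.

(a) Suppose $\mu\to\infty$. If $r\to0$, then $g\to1$. If $r$ is bounded away from $0$, then $z\to0$, and Lemma 4.4 gives $g\sim1-r^{2\mu}$.

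(b) Suppose $\mu\to\mu_0\in(0,\infty)$. Eventually $g_{\mu_0-\varepsilon}\le g_\mu\le g_{\mu_0+\varepsilon}$. Apply (2.2) to the two fixed indices and let $\varepsilon\downarrow0$. Since $(1-r^{2\mu})/\mu$ decreases in $\mu$, we get $g\sim1-r^{2\mu}$.

(c) Suppose $\mu\to0$ and $t/a^2\to\infty$. By Lemma 5.1 and (5.1), $k(ct)\sim k(t)$ and $\Phi(ct)\sim\Phi(t)$, locally uniformly in $c>0$. The measure
$$
\Phi(t)^{-1}g(\theta t)k(\theta t)\,d\theta
$$
has Laplace transform $c\,\Phi(ct)/\Phi(t)$ at the point $1/2c$, and this tends to $c$. By the continuity theorem [7, XIII.1], the measures converge vaguely to $d\theta/2$.

Integrate over $[1-\varepsilon,1]$ and $[1,1+\varepsilon]$ and use the monotonicity of $g$. This gives $g(t)k(t)\sim\Phi(t)/2$. Since $2k(t)\sim1/S(2L-\alpha)$, we obtain $g\sim G_1$ from (5.1) and (5.5).

(d) Suppose $\mu\to0$ and $t/a^2$ is bounded. Then $\alpha\to\infty$ and $G_1\to1$. Put $t'=a^2e^{2\sqrt\alpha}$, which eventually exceeds $t$. By (c) and the convexity of $S$,
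$$
1\ge g(t)\ge g(t')\sim1-\frac{S(\sqrt\alpha)^2}{S(\alpha+\sqrt\alpha)^2}\to1.\qquad∎
$$

## 6. The tail probability.

We finish with a strengthening of [10, Theorem 4.1]. The first part turns the leading term into an inequality valid at all times. The second gives one leading term for all five cases of that theorem, uniformly in the parameters. It contains the leading term of the crossover expansion in [6], though not the higher terms obtained there.

**Theorem 6.1.** (1) *For $\mu>0$, put*
$$
\Psi(t)=r^\nu(1-r^{2\mu})\frac{(ab/2)^\mu}{\Gamma(\mu)}\int_t^\infty s^{-\mu-1}e^{-(a-b)^2/2s}ds .
$$
*The ratio $P(t<\tau<\infty)/\Psi(t)$ tends to $1$ as $t\to\infty$. It is nondecreasing on $(0,\infty)$ if $\mu\ge1/2$ and nonincreasing if $\mu\le1/2$. In particular, for $\mu\ge1/2$ and every $t>0$,*
$$
P(t<\tau<\infty)\le\frac{r^\nu(r^{-\mu}-r^\mu)}{\Gamma(1+\mu)}\Big(\frac{b^2}{2t}\Big)^\mu .
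$$

(2) *As $t/a^2\to\infty$, uniformly in $\nu\in\mathbb R$ and $b\in(0,a)$,*
$$
P(t<\tau<\infty)\sim\frac{r^\nu(r^{-\mu}-r^\mu)}{2^\mu\,\Gamma(1+\mu)\,\{(t/b^2)^\mu-1\}} .
$$
*For $\nu=0$, the right-hand side is $2\log(a/b)/\log(t/b^2)$.*

*Proof.* (1) By Theorem 2.1,
$$
\frac{f(t)}{-\Psi'(t)}=\frac{g}{1-r^{2\mu}}\cdot\frac{2^{\mu-1}\Gamma(\mu)}{z^\mu e^zK_\mu(z)} .
$$
By Theorem 2.2 and (5.2), both factors tend to $1$ and are monotone in $t$ in the stated direction. The ratio of the integrals over $(t,\infty)$ inherits both properties. The inequality follows on bounding $e^{-(a-b)^2/2s}$ by $1$.

(2) As $z\to0$, uniformly in $\mu\ge0$,
$$
K_\mu(z)\sim2^{\mu-1}\Gamma(\mu)z^{-\mu}(1-z^{2\mu}).
$$
For $\mu\to0$ this is Lemma 5.1. For $\mu\ge\varepsilon$, note that
$$
\frac{z^\mu K_\mu(z)}{2^{\mu-1}\Gamma(\mu)}=E[e^{-z^2/4X}],
$$
where $X$ is a gamma variable with shape $\mu$. This quantity lies between its value at $\mu=\varepsilon$ and $1$, so it tends to $1$ uniformly.

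Theorem 2.1, Theorem 2.4 (1) and (5.5) now give, uniformly for $s\ge t$,
$$
f(s)\sim\frac{r^\nu(r^{-\mu}-r^\mu)}{2^\mu\Gamma(\mu)}\cdot\frac{(b^2/s)^\mu}{s\{1-(b^2/s)^\mu\}^2}.
$$
Integration over $(t,\infty)$ completes the proof. ∎
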